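\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sporadic Galois groups with few ramified primes]{Number fields having the Thompson group as Galois group and only two ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal ramification problem for groups which arise from covers of the projective line with three branch points. We first show that infinitely many Galois extensions of $\Q$ have the Thompson sporadic group as Galois group and exactly two ramified finite primes. The same argument gives three primes for the Baby Monster and at most ten for the Monster. Then we treat covers with general ramification indices, and realize the Fischer groups $\Fi_{23}$ and $\Fi_{24}$ with at most three ramified finite primes.
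\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $G\neq 1$ be a finite group. For a number field $K$, let $\Ram(K)$ be the set of prime numbers which ramify in $K$. The minimal ramification problem asks how small $\Ram(K)$ can be when $K/\Q$ is Galois with group $G$. Boston and Markin \cite{BM} conjectured that the least number of ramified places, the infinite one included, is $\max(1,d)$, where $d$ is the minimal number of generators of the abelianization of $G$. Thus one place should be enough for a simple group.

Most of the evidence concerns solvable groups (see, for example, \cite{Plans,KS}), or groups for which one can compute with explicit polynomials \cite{JR,RobM12}. Bary-Soroker and Schlank \cite{BSS} obtained general bounds by specializing covers of the projective line at points chosen by sieve methods and by the Green--Tao--Ziegler theorem. Their work applies to all groups realized by rational rigidity. However, the classical theorem on ramification in specializations \cite{Beck} says nothing about the primes dividing $|G|$, and their bound for rigid groups counts every one of these primes. There are $7$ of them for the Thompson group $\Th$, $8$ and $9$ for the Fischer groups $\Fi_{23}$ and $\Fi_{24}$, $11$ for the Baby Monster $\BB$, and $15$ for the Monster $\MM$. We know of no earlier bound below these numbers.

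By a \emph{three-point extension} of type $(e_0,e_1,e_\infty)$ we mean a finite Galois extension $N/\Q(t)$ such that $\Q$ is algebraically closed in $N$, and whose branch points are precisely $t=0,1,\infty$, with ramification indices $e_0,e_1,e_\infty$. We put $e=e_\infty$, and let $k$ be the residue field of a place of $N$ above $\infty$. For $t_0\in\Q\setminus\{0,1\}$, the residue field of a place above $t_0$ is called the specialization of $N$ at $t_0$, and is denoted by $N_{t_0}$. Our first theorem gives the ramified primes of infinitely many specializations exactly.

\begin{thm}\label{main1}
Let $N/\Q(t)$ be a three-point extension with group $G$, of type $(3,2,e)$ with $e$ odd. Then for infinitely many primes $p$ there is a $t_0\in\Q$ such that
\[
\Gal(N_{t_0}/\Q)\simeq G\quad\text{ and }\quad \Ram(N_{t_0})=\Ram(k)\cup\{p\}.
\]
If an inertia group above $\infty$ is its own centralizer in $G$, then $\Ram(k)$ is the set of prime divisors of $e$.
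\end{thm}

When this is applied to the extensions constructed by Thompson \cite{Thompson} and Hunt \cite{Hunt}, it has the following consequence.

\begin{cor}\label{main1+}
Each of the following assertions holds for infinitely many primes $p$.
\begin{enumerate}
\item There is a Galois extension $K/\Q$ with group $\Th$ and $\Ram(K)=\{19,p\}$.
\item There is a Galois extension $K/\Q$ with group $\BB$ and $\Ram(K)=\{5,11,p\}$.
\item There is a Galois extension $K/\Q$ with group $\MM$ and
\[
\{29,p\}\subseteq\Ram(K)\subseteq\{2,3,7,11,13,17,29,41,47,p\}.
\]
\end{enumerate}
\end{cor}

Our second theorem puts no condition on $e_0$ and $e_1$, at the price of one more prime.

\begin{thm}\label{main2}
Let $N/\Q(t)$ be a three-point extension with group $G$ and $e\geq3$. Let $R$ be the set of primes which divide $e$ or ramify in $k$. Then infinitely many distinct specializations of $N$ have group $G$ and at most two ramified primes outside $R$.

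In particular, each of the groups $\Fi_{23}$ and $\Fi_{24}$ is the Galois group of infinitely many extensions $K/\Q$ with $\#\Ram(K)\leq3$.
\end{thm}

These results fall short of the value conjectured by Boston and Markin. Even for $\Th$ we have one finite prime too many, and we do not control the infinite place. On the other hand, by the theorem of Hermite and Minkowski, only finitely many extensions of $\Q$ with a given group are unramified outside a given finite set. So no infinite family can have fewer varying primes than the one in Theorem \ref{main1}.

\medskip

We now describe the method and the layout of the paper. In Section \ref{section2}, we study $N_{t_0}$ at a prime $q$ for which $t_0$ is $q$-adically very close to $\infty$. This is the point of view of tangential base points \cite{Deligne}. At primes of good reduction, the link between specializations and residue fields of branch points was made precise by K\"onig, Legrand and Neftin \cite{KLN}. We need a cruder statement, but one which holds at the divisors of $|G|$. It shows that ramification at a prime $q\notin R$ is removed by making $-\ord_q(t_0)$ large and putting it in one particular class modulo $e$. Neither equations for $N$ nor any knowledge of its reduction is required.

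Theorem \ref{main1} and Corollary \ref{main1+} are proved in Section \ref{section3}. As in \cite{DG,RobABC}, we avoid ramification at the good primes by making the numerators of $t_0$ and $t_0-1$ essentially a cube and a square. This is done with the syzygy between the covariants of a binary cubic form (see \cite{Mordell}), and the theorem of Heath-Brown and Moroz \cite{HBM} then leaves a single new prime in the denominator. The difficulty is that the discriminant of the form brings in further primes. We therefore choose a form having a $q$-adic root at every prime $q$ dividing its discriminant. Because $e$ is odd, all these primes can then be removed by the result of Section \ref{section2}. In Section \ref{section4}, we prove Theorem \ref{main2} by using a theorem of Tao and Ziegler \cite{TZ} in place of the cubic form. The facts which we quote about sporadic groups are collected in Appendix \ref{appendix}.

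\medskip

\textbf{Notation and conventions}

The word prime always refers to a prime number, and $\ord_q$ is the valuation on $\overline{\Q}_q$ with $\ord_q(q)=1$. We write $\mu_e$ for the group of $e$-th roots of unity, and $C_G(I)$ for the centralizer of $I$ in $G$. The group $\Fi_{24}$ is the automorphism group of the simple group $\Fi_{24}'$. A finite Galois extension $N/\Q(t)$ is called regular if $\Q$ is algebraically closed in $N$. If its group is $G$ and $t_0$ is not a branch point, then $\Gal(N_{t_0}/\Q)$ is a subgroup of $G$, well defined up to conjugacy. We fix a primitive element of $N$ which is integral over $\Q[t]$, and let $P(t,Y)\in\Q[t,Y]$ be its minimal polynomial. For all but finitely many $t_0$, the field $N_{t_0}$ is the splitting field of $P(t_0,Y)$.

\section{Ramification in specializations near a branch point}\label{section2}

We begin with two known results. For a prime $q$ and $t_0\in\Q\setminus\{0,1\}$, put
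\[
i_0=\max(0,\ord_q(t_0)),\quad i_1=\max(0,\ord_q(t_0-1)),\quad i_\infty=\max(0,-\ord_q(t_0)).
\]
At most one of these integers is positive. The following is the case of \cite[Propositions 2.3 and 4.2]{Beck} in which the branch points are $0,1,\infty$. Note that these three points are distinct modulo every prime.

\begin{thm}[Beckmann]\label{beck}
Let $N/\Q(t)$ be a three-point extension with group $G$. There is a finite set $S_0$ of primes such that the following holds for all $q\notin S_0$ and all $t_0\in\Q\setminus\{0,1\}$. If $i_0=i_1=i_\infty=0$, then $q$ is unramified in $N_{t_0}$. If $i_b>0$, then the ramification index of $q$ in $N_{t_0}$ is $e_b/\gcd(e_b,i_b)$. When $G$ has trivial centre, one may take for $S_0$ the set of prime divisors of $|G|$.
\end{thm}

The second result is the usual local form of Hilbert's irreducibility theorem (see \cite{Ekedahl}).

\begin{lem}\label{frob}
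Let $N/\Q(t)$ be any regular Galois extension with group $G$. There is a constant $r_0$ with the following property. For every prime $r\geq r_0$ and every conjugacy class $\mathcal{C}$ of $G$, there are at least $r/(2|G|)$ residue classes modulo $r$ such that, for all $r$-integral $t_0\in\Q$ in these classes, $r$ is unramified in $N_{t_0}$ and its Frobenius element lies in $\mathcal{C}$.
\end{lem}

\begin{proof}
After inverting finitely many primes, $N$ is the function field of an \'etale $G$-cover of an open subscheme of the affine line, with geometrically irreducible fibres. If $t_0$ reduces modulo $r$ to a point of this subscheme, then $r$ is unramified in $N_{t_0}$, and its Frobenius class is that of the reduced point. By the Chebotarev theorem for curves over finite fields, the number of points over $\F_r$ with Frobenius class $\mathcal{C}$ is $|\mathcal{C}|\,r/|G|+O(\sqrt r)$, where the implied constant depends only on $N$.
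\end{proof}

We will combine this lemma with Jordan's theorem that no proper subgroup of a finite group meets every conjugacy class.

\medskip

For the rest of this section, $N/\Q(t)$ is a three-point extension with group $G$. Let $\fP$ be a place of $N$ above $\infty$, with residue field $k$, decomposition group $D$ and inertia group $I$. Thus $k/\Q$ is Galois with group $D/I$, and $I$ is cyclic of order $e$. The completion $N_\fP$ is totally and tamely ramified over $k((1/t))$, so that
\begin{equation}\label{puiseux}
N_\fP=k((\pi)),\qquad \pi^e=\gamma/t
\end{equation}
for some $\gamma\in k^\times$.

\begin{lem}\label{residue}
The field $k$ contains $\mu_e$. If $\delta\in D$ acts on $\mu_e$ as the $j$-th power, then $\delta\sigma\delta^{-1}=\sigma^j$ for all $\sigma\in I$. Hence
\[
\Gal(k/\Q(\mu_e))=(D\cap C_G(I))/I.
\]
In particular, $k=\Q(\mu_e)$ if $C_G(I)=I$.
\end{lem}

\begin{proof}
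Since $N_\fP/k((1/t))$ is Galois with group $I$, the map $\sigma\mapsto\sigma(\pi)/\pi$ is an isomorphism from $I$ onto $\mu_e$, and so $\mu_e\subset k$. The residue of $\sigma(\pi')/\pi'$ is the same for every uniformizer $\pi'$. Taking $\pi'=\delta^{-1}(\pi)$, we see that this isomorphism commutes with the action of $D$. The remaining assertions follow at once.
\end{proof}

In the next proposition, the prime $q$ is allowed to divide $|G|$.

\begin{prop}\label{local}
Let $q$ be any prime. There is an integer $n_q>0$ such that the following holds for all $t_0\in\Q^\times$ with
\begin{equation}\label{cond}
-\ord_q(t_0)\geq n_q\quad\text{ and }\quad -\ord_q(t_0)\equiv n_q\bmod e.
\end{equation}
\begin{enumerate}
\item If $q\nmid e$ and $q$ is unramified in $k$, then $q$ is unramified in $N_{t_0}$.
\item If $q$ is ramified in $k$, then $q$ is ramified in $N_{t_0}$.
\end{enumerate}
\end{prop}

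\begin{proof}
Fix an embedding of $k$ into $\overline{\Q}_q$, and let $k_q$ be the field generated by $k$ over $\Q_q$. By \eqref{puiseux}, each $y\in N$ is a Laurent series $y(\pi)\in k((\pi))$ which is algebraic over $k(\pi)$. By Eisenstein's theorem on algebraic power series, $y(\pi)$ converges on some punctured disc around $0$ in $\overline{\Q}_q$. This applies to the roots $\theta_1,\dots,\theta_{|G|}\in N$ of $P(t,Y)$, and we have
\[
P(\gamma\pi^{-e},Y)=\prod_i\bigl(Y-\theta_i(\pi)\bigr).
\]
Suppose that $-\ord_q(t_0)$ is large, and choose $\pi_0\in\overline{\Q}_q$ with $\pi_0^e=\gamma/t_0$. Then we may substitute $\pi_0$ for $\pi$ in this identity. It follows that the completion of $N_{t_0}$ at a prime above $q$ is
\[
L=\Q_q\bigl(\theta_1(\pi_0),\dots,\theta_{|G|}(\pi_0)\bigr)\subseteq k_q(\pi_0).
\]

In case (1), the number $\ord_q(\gamma)$ is an integer, and we take $n_q$ large and congruent to $-\ord_q(\gamma)$ modulo $e$. By \eqref{cond}, the element $\gamma/t_0$ is then a unit of $k_q$ times a power of $q^e$. As $q\nmid e$, the field $k_q(\pi_0)$ is unramified over $\Q_q$, and hence so is $L$.

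In case (2), choose $y\in N$ which is integral at $\fP$ and whose residue $\eta$ generates $k$ over $\Q$. The element $y$ is a polynomial in $\theta_1$ with coefficients in $\Q(t)$, so $y(\pi_0)\in L$ when $\pi_0$ is small enough. Moreover, $y(\pi_0)$ tends to $\eta$ as $\pi_0$ tends to $0$. If $n_q$ is large, Krasner's lemma therefore gives $k_q=\Q_q(\eta)\subseteq L$, and $L$ is ramified over $\Q_q$.
\end{proof}

\begin{cor}\label{ramk}
If $G$ has trivial centre, then every prime in $\Ram(k)$ divides $|G|$.
\end{cor}

\begin{proof}
Let $q\in\Ram(k)$. The proof of (2) above only requires $-\ord_q(t_0)$ to be large. Thus $q$ ramifies in $N_{t_0}$ for $t_0=q^{-ej}$ and $j$ large. By Theorem \ref{beck}, this is impossible if $q\nmid|G|$.
\end{proof}

\section{Specializations of type $(3,2,e)$ with one varying prime}\label{section3}

In this section, we prove Theorem \ref{main1} and Corollary \ref{main1+}. There are three steps. We first construct a rational function $\varphi$ of degree $6$ whose values are the points at which we specialize. Next, we find an arithmetic progression on which $\varphi$ satisfies all the local conditions. Finally, we produce the prime $p$ by means of the following theorem.

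\begin{thm}[Heath-Brown and Moroz \cite{HBM}]\label{hbm}
Let $\Phi\in\Z[x,y]$ be a binary cubic form which is irreducible over $\Q$, has coprime coefficients, and takes at least one odd value on $\Z^2$. Then $\Phi$ represents infinitely many primes.
\end{thm}

Let $N/\Q(t)$ be as in Theorem \ref{main1}. Since $e$ is odd and $\mu_e\subset k$, every prime divisor of $e$ lies in $\Ram(k)$. Let $a$ be the product of the primes in the set $S_0\cup\Ram(k)\cup\{2,3\}$, where $S_0$ is given by Theorem \ref{beck}. We put
\[
f(X)=X^3-X^2+a,\qquad \Delta=a(4-27a),
\]
so that $\Delta$ is the discriminant of $f$.

\begin{lem}\label{cubic}
The polynomial $f$ is irreducible over $\Q$, and it has a root $\alpha_q\in\Z_q$ for every prime $q$ dividing $\Delta$.
\end{lem}

\begin{proof}
A rational root would be an integer $x$ with $x^2(1-x)=a$. Since $a$ is square free, this forces $x=-1$ and $a=2$, whereas $6\mid a$.

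If $q\mid\Delta$, then $f$ has a multiple root $\rho$ in $\overline{\F}_q$. It is not a triple root, since that would give both $3\rho=1$ and $3\rho^2=0$. Hence $f$ has exactly one simple root in $\overline{\F}_q$. This root lies in $\F_q$, and it lifts to $\Z_q$ by Hensel's lemma.
\end{proof}

We consider the binary cubic form attached to $f$, together with its Hessian and its cubic covariant:
\begin{align*}
F(u,v)&=u^3-u^2v+av^3,\\
H(u,v)&=u^2-9auv+3av^2,\\
J(u,v)&=(27a-2)u^3-27au^2v+18auv^2-27a^2v^3.
\end{align*}
They satisfy the classical identity
\begin{equation}\label{syzygy}
4H^3=J^2+27\Delta F^2,
\end{equation}
which can be checked by expanding both sides. Since $F$ is irreducible, it is prime to $H$. We define
\[
\varphi(s)=\frac{4H(s,1)^3}{27\Delta f(s)^2}.
\]
The poles of $\varphi$ on the projective line are the three roots of $f$, and each has order $2$. We regard $\Q(s)$ as an extension of $\Q(t)$ by putting $t=\varphi(s)$, and let $N'$ be a compositum of $N$ and $\Q(s)$.

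\begin{lem}\label{pullback}
The extension $N'/\Q(s)$ is regular, with group $G$.
\end{lem}

\begin{proof}
It is enough to show that $E=\overline{\Q}N\cap\overline{\Q}(s)$ is equal to $\overline{\Q}(t)$. The ramification indices of $E/\overline{\Q}(t)$ above $\infty$ divide both $e$ and $2$, and so they equal $1$. As $E\subseteq\overline{\Q}N$, the extension is therefore unramified outside $\{0,1\}$. Such an extension is cyclic and totally ramified at both points. Its degree then divides both $e_0=3$ and $e_1=2$, and must be $1$.
\end{proof}

For all but finitely many $s_0\in\Q$, we have $N'_{s_0}=N_{\varphi(s_0)}$, both being the splitting field of $P(\varphi(s_0),Y)$.

\begin{prop}\label{progression}
There are integers $\xi$ and $M\geq1$, with $\Delta\mid M$, having the following property. For all but finitely many $s_0\in\Q$ which lie in $\xi+M\Z_q$ for every prime $q\mid M$, the field $K=N_{\varphi(s_0)}$ satisfies
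\begin{enumerate}
\item $\Gal(K/\Q)=G$, and
\item a prime divisor of $M$ ramifies in $K$ if and only if it ramifies in $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q\mid\Delta$. By Lemma \ref{cubic}, the function $\varphi$ has a double pole at $\alpha_q\in\Z_q$. So there is an integer $c_q$ such that
\[
-\ord_q(\varphi(s))=c_q+2\,\ord_q(s-\alpha_q)
\]
for all $s\neq\alpha_q$ in $\Z_q$ which are close enough to $\alpha_q$. Since $e$ is odd, there are arbitrarily large integers $j$ with $c_q+2j\equiv n_q\bmod e$. For such a $j$, chosen large enough, the number $t_0=\varphi(s_0)$ satisfies \eqref{cond} whenever
\begin{equation}\label{cong1}
s_0\equiv\alpha_q+q^j\bmod q^{j+1}\Z_q.
\end{equation}
Recall that the prime divisors of $e$ ramify in $k$. Proposition \ref{local} then shows that $q$ ramifies in $K$ if and only if it ramifies in $k$.

Next, we apply Lemma \ref{frob} to $N'/\Q(s)$, as we may by Lemma \ref{pullback}. For each conjugacy class $\mathcal{C}$ of $G$, we obtain a prime $r_{\mathcal{C}}\nmid\Delta$ and an integer $b_{\mathcal{C}}$ such that the congruence
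\begin{equation}\label{cong2}
s_0\equiv b_{\mathcal{C}}\bmod r_{\mathcal{C}}\Z_{r_{\mathcal{C}}}
\end{equation}
makes $r_{\mathcal{C}}$ unramified in $N'_{s_0}$, with Frobenius element in $\mathcal{C}$. We take these primes to be distinct. They are unramified in $k$, because they do not divide $a$. If \eqref{cong2} holds for all $\mathcal{C}$, then $\Gal(N'_{s_0}/\Q)$ meets every conjugacy class, and so it equals $G$. The Chinese remainder theorem combines the congruences \eqref{cong1} and \eqref{cong2} into a single class $\xi$ modulo $M$, and we may raise the exponents in $M$ so that $\Delta\mid M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\xi$ and $M$ be as in Proposition \ref{progression}. Write the non-zero integer $f(\xi)$ as $Ac$, where $A>0$ is composed of prime divisors of $M$, and $c$ is prime to $M$. The proposition remains true when $M$ is replaced by one of its powers. We may thus assume that $M/A$ is an integer divisible by every prime divisor of $M$. Define
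\begin{align*}
\Phi(x,y)&=A^{-1}F(Mx+\xi y,\,y)\\
&=cy^3+\frac{M}{A}\Bigl(f'(\xi)xy^2+(3\xi-1)Mx^2y+M^2x^3\Bigr).
\end{align*}
This form has integer coefficients, and it is irreducible because $F$ is. Its coefficients $c$ and $M^3/A$ are coprime, and $\Phi(0,1)=c$ is odd. By Theorem \ref{hbm}, there are infinitely many primes $p\nmid M$ of the form $p=\Phi(x,y)$ with $x,y\in\Z$.

Take such a prime. Then $\gcd(x,y)=1$. Also $y$ is prime to $M$, since $p\equiv cy^3$ modulo every prime divisor of $M$. Hence $u=Mx+\xi y$ is prime to $y$, and
\[
s_0=u/y\in\xi+M\Z_q\quad\text{ for all }q\mid M.
\]
We have $F(u,y)=Ap$, so that different primes $p$ give different numbers $s_0$. After discarding finitely many $p$, we may therefore assume that $t_0=\varphi(s_0)$ is different from $0$ and $1$, that Proposition \ref{progression} applies to $s_0$, and that $p$ does not divide the resultant of $F$ and $H$. In particular, $N_{t_0}$ has group $G$, and the prime divisors of $M$ which ramify in it are exactly the elements of $\Ram(k)$.

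It remains to consider the primes $q\nmid M$, none of which lies in $S_0$. By \eqref{syzygy},
\[
t_0=\frac{4H(u,y)^3}{27\Delta A^2p^2},\qquad t_0-1=\frac{J(u,y)^2}{27\Delta A^2p^2}.
\]
If $q\nmid Mp$, then $q\nmid 6\Delta Ap$, and so $i_\infty=0$, $3\mid i_0$ and $2\mid i_1$. By Theorem \ref{beck}, such a prime is unramified in $N_{t_0}$. If $q=p$, then $p\nmid H(u,y)$, because $p$ divides $F(u,y)$ and $\gcd(u,y)=1$. Thus $i_\infty=2$, and the ramification index of $p$ is $e/\gcd(e,2)=e>1$. We conclude that $\Ram(N_{t_0})=\Ram(k)\cup\{p\}$. The last assertion of the theorem follows from Lemma \ref{residue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main1+}]
By the results recalled in Appendix \ref{appendix}, the groups $\Th$, $\BB$ and $\MM$ are the groups of three-point extensions of types $(3,2,19)$, $(3,2,55)$ and $(3,2,29)$, respectively. In the first two cases the inertia group $I$ is its own centralizer, and (1) and (2) follow from Theorem \ref{main1}.

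For (3), we must bound $\Ram(k)$. It contains $29$ by Lemma \ref{residue}, and consists of divisors of $|\MM|$ by Corollary \ref{ramk}. We have $C_\MM(I)=I\times Z$, where $Z$ has order $3$. Let $q\neq3,29$ be a prime which ramifies in $k$. By Lemma \ref{residue}, its inertia group in $\Gal(k/\Q)=D/I$ is the image of $Z$. Let $\delta\in D$ lift a Frobenius element at $q$. The ramification at $q$ is tame, so conjugation by $\delta$ acts on $Z$ as the $q$-th power. By Lemma \ref{residue}, it acts on $I$ as the $q$-th power too. Hence an element of order $87$ of $\MM$ is conjugate to its $q$-th power. The character values on such an element generate $\Q(\sqrt{-87})$, and so $q$ splits in this field. This means that
\begin{equation}\label{monster}
\left(\frac{q}{3}\right)=\left(\frac{q}{29}\right).
\end{equation}
The second table in Appendix \ref{appendix} shows that the prime divisors $q\neq3,29$ of $|\MM|$ satisfying \eqref{monster} are $2,7,11,13,17,41$ and $47$. Now (3) follows from Theorem \ref{main1}.
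\end{proof}

\section{Specializations of general type with two varying primes}\label{section4}

We now turn to Theorem \ref{main2}. Here we make the denominator of $t_0$ essentially an $e$-th power, and the numerators of $t_0$ and $t_0-1$ prime. We use the following special case of \cite[Theorem 1.3]{TZ}.

\begin{thm}[Tao and Ziegler]\label{tz}
Let $\mathcal{A}$ be a set of primes of positive relative upper density, and let $M$ and $e$ be positive integers. Then there are infinitely many pairs of positive integers $(x,w)$ such that both $x$ and $x+Mw^e$ lie in $\mathcal{A}$.
\end{thm}

Let $N/\Q(t)$ and $R$ be as in Theorem \ref{main2}. With $S_0$ as in Theorem \ref{beck} and $n_q$ as in Proposition \ref{local}, we now put
\[
M=\prod_{q\in S_0\setminus R}q^{n_q}.
\]
We call a positive integer $u$ \emph{exceptional} if there is an integer $w\geq1$, with $Mw^e<u$, such that the specialization of $N$ at $u/(Mw^e)$ has group smaller than $G$.

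\begin{lem}\label{sieve}
The number of exceptional integers $u\leq X$ is $O(X^{5/6}\log X)$.
\end{lem}

\begin{proof}
Fix $w$ with $Mw^e<X$, and a conjugacy class $\mathcal{C}$ of $G$. Let $\mathcal{U}$ be the set of integers $u$ with $Mw^e<u\leq X$ for which the group of the specialization at $u/(Mw^e)$ does not meet $\mathcal{C}$. By Lemma \ref{frob}, the set $\mathcal{U}$ omits at least $r/(2|G|)$ residue classes modulo every prime $r\geq r_0$ not dividing $Mw$. Only $O(\log X)$ primes divide $Mw$, so for large $X$ there are $\gg\sqrt X/\log X$ such primes $r\leq\sqrt X$, uniformly in $w$. The large sieve \cite[Theorem 7.14]{IK} gives
\[
\#\mathcal{U}\ll\sqrt X\log X,
\]
with an implied constant independent of $w$. By Jordan's theorem, every exceptional $u\leq X$ lies in one of these sets. There are at most $X^{1/e}\leq X^{1/3}$ choices for $w$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
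Let $\mathcal{A}$ be the set of primes which are not exceptional and do not lie in $S_0$. It has relative density $1$ by Lemma \ref{sieve}. By Theorem \ref{tz}, there are infinitely many pairs $p_1,p_2\in\mathcal{A}$ such that $p_1-p_2=Mw^e$ for some $w\geq1$. For such a pair, we put
\[
t_0=\frac{p_1}{Mw^e},\quad\text{ so that }\quad t_0-1=\frac{p_2}{Mw^e}.
\]
Neither $p_1$ nor $p_2$ divides $Mw^e$, since they are distinct. As $p_1$ is not exceptional, the field $N_{t_0}$ has group $G$.

Let $q\notin R\cup\{p_1,p_2\}$. If $q\in S_0$, then $-\ord_q(t_0)=n_q+e\,\ord_q(w)$, and $q$ is unramified in $N_{t_0}$ by Proposition \ref{local}. If $q\notin S_0$, then $i_0=i_1=0$ and $e\mid i_\infty$, and $q$ is unramified by Theorem \ref{beck}. Thus
\[
\Ram(N_{t_0})\subseteq R\cup\{p_1,p_2\}.
\]
Moreover, Theorem \ref{beck} shows that $p_1$ has ramification index $e_0>1$. Since $p_1$ is unbounded, we obtain infinitely many distinct fields.

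Finally, by Appendix \ref{appendix}, the groups $\Fi_{23}$ and $\Fi_{24}$ are the groups of three-point extensions with $e=17$ and $e=29$, respectively, for which $C_G(I)=I$. Lemma \ref{residue} gives $R=\{17\}$ in the first case and $R=\{29\}$ in the second. This proves the last assertion.
\end{proof}

\appendix

\section{Data on the sporadic groups}\label{appendix}

Let $G$ be a finite group with trivial centre. A triple $(\mathcal{C}_1,\mathcal{C}_2,\mathcal{C}_3)$ of conjugacy classes is called rationally rigid if the classes are rational, and the triples $(g_1,g_2,g_3)\in\mathcal{C}_1\times\mathcal{C}_2\times\mathcal{C}_3$ which generate $G$ and satisfy $g_1g_2g_3=1$ form a single orbit under conjugation. The rigidity theorem \cite[Theorem 8.1.1]{Serre} then gives a three-point extension with group $G$ whose inertia groups are generated by elements of these classes. The classes may be assigned to the points $0,1,\infty$ in any order.

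The following triples are rationally rigid; see \cite{Thompson} for the Monster, and \cite{Hunt} and \cite[Chapter II, \S9]{MM} for the others. The names of the classes and the orders of the centralizers are those of \cite{Atlas}, and $\sigma$ denotes an element of the third class.
\[
\begin{array}{llcc}
G&\text{triple}&\text{order of }\sigma&|C_G(\sigma)|\\
\hline
\Th&(2A,3A,19A)&19&19\\
\BB&(2C,3A,55A)&55&55\\
\MM&(2A,3B,29A)&29&87\\
\Fi_{23}&(2A,6L,17A)&17&17\\
\Fi_{24}&(2C,8D,29A)&29&29\\
\hline
\end{array}
\]

The elements of order $87$ in $\MM$ form two classes, and the character values on each of them generate $\Q(\sqrt{-87})$ \cite{Atlas}. The symbols occurring in \eqref{monster}, for the prime divisors $q\neq3,29$ of $|\MM|$, are as follows.
\[
\begin{array}{c|ccccccccccccc}
q&2&5&7&11&13&17&19&23&31&41&47&59&71\\
\hline
(q/3)&-&-&+&-&+&-&+&-&+&-&-&-&-\\
(q/29)&-&+&+&-&+&-&-&+&-&-&-&+&+
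\end{array}
\]

\begin{thebibliography}{99}

\bibitem{BSS} L.\ Bary-Soroker, T.\ Schlank, {\em Sieves and the minimal ramification problem}, J.\ Inst.\ Math.\ Jussieu 19 (2020), 919--945.

\bibitem{Beck} S.\ Beckmann, {\em On extensions of number fields obtained by specializing branched coverings}, J.\ Reine Angew.\ Math.\ 419 (1991), 27--53.

\bibitem{BM} N.\ Boston, N.\ Markin, {\em The fewest primes ramified in a $G$-extension of $\Q$}, Ann.\ Sci.\ Math.\ Qu\'ebec 33 (2009), 145--154.

\bibitem{Atlas} J.\ Conway, R.\ Curtis, S.\ Norton, R.\ Parker, R.\ Wilson, {\em Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DG} H.\ Darmon, A.\ Granville, {\em On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull.\ London Math.\ Soc.\ 27 (1995), 513--543.

\bibitem{Deligne} P.\ Deligne, {\em Le groupe fondamental de la droite projective moins trois points}, Galois groups over $\Q$, 79--297, Springer, New York, 1989.

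\bibitem{Ekedahl} T.\ Ekedahl, {\em An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, 241--249, Birkh\"auser, Boston, 1990.

\bibitem{HBM} D.\ R.\ Heath-Brown, B.\ Z.\ Moroz, {\em Primes represented by binary cubic forms}, Proc.\ London Math.\ Soc.\ (3) 84 (2002), 257--288.

\bibitem{Hunt} D.\ Hunt, {\em Rational rigidity and the sporadic groups}, J.\ Algebra 99 (1986), 577--592.

\bibitem{IK} H.\ Iwaniec, E.\ Kowalski, {\em Analytic number theory}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ 53, Providence, 2004.

\bibitem{JR} J.\ Jones, D.\ Roberts, {\em Number fields ramified at one prime}, Algorithmic number theory, Lecture Notes in Comput.\ Sci.\ 5011, 226--239, Springer, Berlin, 2008.

\bibitem{KS} H.\ Kisilevsky, J.\ Sonn, {\em On the minimal ramification problem for $\ell$-groups}, Compos.\ Math.\ 146 (2010), 599--606.

\bibitem{KLN} J.\ K\"onig, F.\ Legrand, D.\ Neftin, {\em On the local behavior of specializations of function field extensions}, Int.\ Math.\ Res.\ Not.\ (2019), 2951--2980.

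\bibitem{MM} G.\ Malle, B.\ H.\ Matzat, {\em Inverse Galois theory}, Springer, Berlin, 1999.

\bibitem{Mordell} L.\ J.\ Mordell, {\em Diophantine equations}, Academic Press, London, 1969.

\bibitem{Plans} B.\ Plans, {\em On the minimal number of ramified primes in some solvable extensions of $\Q$}, Pacific J.\ Math.\ 215 (2004), 381--391.

\bibitem{RobABC} D.\ Roberts, {\em An ABC construction of number fields}, Number theory, CRM Proc.\ Lecture Notes 36, 237--267, Amer.\ Math.\ Soc., Providence, 2004.

\bibitem{RobM12} D.\ Roberts, {\em Lightly ramified number fields with Galois group $S.M_{12}.A$}, J.\ Th\'eor.\ Nombres Bordeaux 28 (2016), 435--460.

\bibitem{Serre} J.-P.\ Serre, {\em Topics in Galois theory}, Jones and Bartlett, Boston, 1992.

\bibitem{TZ} T.\ Tao, T.\ Ziegler, {\em The primes contain arbitrarily long polynomial progressions}, Acta Math.\ 201 (2008), 213--305.

\bibitem{Thompson} J.\ G.\ Thompson, {\em Some finite groups which appear as $\Gal\,L/K$, where $K\subseteq\Q(\mu_n)$}, J.\ Algebra 89 (1984), 437--499.

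\end{thebibliography}

\end{document}
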